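# Exact storage capacity of an oscillator associative memory with distributed natural frequencies and white noise near the onset of synchronization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a network of $N$ phase oscillators with distributed natural frequencies and noise of intensity $D$ that stores $\alpha N$ random phase patterns by the Hebb rule. The network has no energy function, and its order parameter equations have so far rested on freezing the local fields and assuming a form for the Onsager reaction term. For a coupling that exceeds its critical value by a small fraction $\varepsilon$, we derive dynamical order parameter equations rigorously, with neither assumption. The storage capacity is proved to be $\alpha_c\simeq 2D\varepsilon^2/\Phi_c^2$, where $\Phi_c$ is the minimum of an explicit function of one variable. Below this load retrieval lasts for a time exponential in $N$, and above it the overlap decays. The theory of Yoshioka and Shiino gives the exact constant for identical oscillators, but in general it misses two terms of leading order.

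## I. Introduction

Stimulus-dependent synchrony in the visual cortex [1] has motivated models in which information is carried by the relative timing of neurons. Since real neurons are neither identical nor noiseless, one would like to know how much such a code can store in the presence of heterogeneity and noise.

For networks with an energy function, the replica method gives the storage capacity [2,3]. It applies to identical phase oscillators [4], as Cook showed [5]. A distribution of natural frequencies destroys the energy function. The problem is then tractable for finitely many patterns [6], but an extensive number of patterns has required approximations [7,8].

The most complete treatment is that of Yoshioka and Shiino [8], referred to below as YS. They replaced the fluctuating local fields by their time averages and assumed that the Onsager reaction term keeps its equilibrium form. They then applied the self-consistent signal-to-noise analysis (SCSNA) [9]. The status of the reaction term has been disputed [10], and recent work on oscillator memories at extensive load still uses a phenomenological closure [11].

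Our purpose is to solve the same model without these assumptions near the onset of synchronization. In this regime the overlaps evolve slowly, the fluctuating part of the cross-talk is as large as its static part, and both can be controlled. We obtain exact order parameter equations, a sharp retrieval threshold and an exponentially long lifetime of the retrieved pattern.

Section II specifies the network. Section III derives the order parameter equations. Section IV determines the storage capacity and compares it with the YS theory, in particular for three frequency components. Section V relates the results to earlier work. The longer estimates are given in the appendices.

## II. Networks of phase oscillators near the onset of synchronization

With $z_i=e^{i\phi_i}$ and independent Brownian motions $B_i$, the dynamics is

$$d\phi_i=[\omega_i+\mathrm{Im}(z_i^*h_i)]\,dt+\sqrt{2D}\,dB_i,\qquad D>0, \tag{1}$$

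$$h_i=(1+\varepsilon)\sum_{\mu=1}^P\xi_i^\mu m^\mu,\qquad m^\mu=\frac1N\sum_i\xi_i^{\mu*}z_i . \tag{2}$$

The $\xi_i^\mu$ are independent and uniform on the unit circle, and $\alpha=P/N$. The $\omega_i$ are drawn independently from an even distribution $g$, whose average we write $\langle\cdots\rangle$. The self-coupling in Eq. (2) exerts no torque, so this is the YS model with $\omega_i$ and $D$ divided by $1+\varepsilon$.

Define

$$\chi=\frac1{2(D-i\omega)},\quad \hat R(p)=\Big\langle\frac1{2(p+D-i\omega)}\Big\rangle,\quad v=\langle\chi^2\rangle,\quad b=\Big\langle\frac{\chi^2}{4D-2i\omega}\Big\rangle . \tag{3}$$

We assume that for a single pattern $\varepsilon=0$ is an ordinary supercritical onset [12,13]:

**(H)** $\hat R(0)=1$; $\hat R(p)\ne1$ for $\mathrm{Re}\,p\ge0$, $p\neq0$; $v>0$; $b>0$.

The first condition fixes the unit of the coupling. The others hold for every even unimodal $g$. Indeed, for a centered uniform density, direct integration shows that $v,b>0$, that $\hat R$ decreases on the positive axis, and that $\mathrm{Im}\,\hat R(p)$ and $\mathrm{Im}\,p$ have opposite signs. These properties pass to mixtures. Discrete distributions are treated in Sec. IV C.

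Since $\mathrm{Re}\,\chi=2D|\chi|^2$, we have $\langle|\chi|^2\rangle=1/2D$. The distribution will enter through two numbers,

$$\eta=2Dv\in(0,1],\qquad \kappa=4Db/v>0, \tag{4}$$

both equal to 1 for identical oscillators. We use the scaled variables

$$\delta=\sqrt{\alpha/2D},\qquad E=\varepsilon/\delta,\qquad s=\delta t/2v,\qquad x=\sqrt{b/\delta}\;m . \tag{5}$$

The network starts from a cue of pattern 1. The initial phases are independent, with densities

$$\frac1{2\pi}\big[1+2\,\mathrm{Re}(\chi_i\xi_i^1m_0e^{-i\phi})\big],\qquad m_0=x_{\rm in}\sqrt{\delta/b}. \tag{6}$$

This is the linear response to a weak field along that pattern.

We fix $E>0$ and $x_{\rm in}>0$. Statements about the network hold with probability tending to one as $N\to\infty$ at fixed $\alpha$. The symbol $o(1)$ denotes an error that vanishes when $\delta\to0$ afterwards.

## III. Macroscopic order parameter equations

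### A. Amplitude equation for an extensive number of overlaps

Let $(Xu)_i=\sum_\mu\xi_i^\mu u^\mu$ and $(X^\dagger f)^\mu=N^{-1}\sum_i\xi_i^{\mu*}f_i$. Functions of $\omega_i$ act as diagonal matrices. Appendix A eliminates the individual phases and proves that, while $|x|$ stays below a fixed bound,

$$dx^\mu=\big[(Ax)^\mu+(E-2|x|^2+|x^\mu|^2)\,x^\mu\big]ds+dZ^\mu . \tag{7}$$

The equation holds in integrated form, with an error $o(1)$ in the Euclidean norm of $\mathbb C^P$ on each interval of bounded length. Here $Z$ is a martingale, and

$$A=\frac{X^\dagger\chi X-1}{\delta},\qquad dZ\,dZ^\dagger=\frac\kappa P\,[1+O(\delta)]\,ds . \tag{8}$$

Because $\chi$ is complex, $A$ is not Hermitian. The normalized traces of $AA^\dagger$ and $A^2$ tend to $1$ and $\eta$.

### B. Closure of the equations

Let $T$ act on square-summable sequences $(\psi_n)_{n\ge0}$ by $(T\psi)_n=\psi_{n-1}+\eta\psi_{n+1}$, with $\psi_{-1}=0$. Put $e_0=(1,0,\dots)$, $K(s)=e^{Ts}e_0$ and $L(s)=|K(s)|^2$. The order parameter equations are

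$$\dot\psi=(T-\gamma)\psi+\psi_0^3e_0,\qquad \psi(0)=x_{\rm in}e_0, \tag{9a}$$

$$\sigma^2(s)=\kappa\int_0^sL(s-s')\exp\Big(-2\int_{s'}^s\gamma\Big)ds', \tag{9b}$$

$$\gamma=2(|\psi|^2+\sigma^2)-E . \tag{9c}$$

The component $\psi_0$ is the retrieved overlap. The other $\psi_n$ describe the cross-talk that it induces, and $\sigma^2$ is the cross-talk driven by the noise.

The equations are locally Lipschitz. Since $\|T\|\le1+\eta$, the sum $\mathcal N=|\psi|^2+\sigma^2$ obeys $\dot{\mathcal N}\le2(1+\eta+E)\mathcal N-2\mathcal N^2+\kappa$. The solution is therefore unique, global and bounded.

**Theorem 1.** *Under (H), uniformly on every bounded interval of $s$,*

$$x^1=\psi_0+o(1),\qquad |x|^2=|\psi|^2+\sigma^2+o(1),\qquad \max_{\mu\ge2}|x^\mu|=o(1).$$

The step from Eq. (7) to this theorem is given in Appendix B.

## IV. Behaviors of the retrieval state

For $0<\rho<1$ define

$$\lambda(\rho)=\frac1\rho+\eta\rho>1+\eta,\qquad J(\rho)=\int_0^\infty L(s)e^{-2\lambda s}ds, \tag{10}$$

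$$\Phi(\rho)=\frac{1+\rho^2}{\rho(1-\rho^2)}-\eta\rho+2\kappa J(\rho). \tag{11}$$

Equations (9) have the stationary state $\psi_n=\rho^{\,n-1/2}$, $\gamma=\lambda$, $\sigma^2=\kappa J$ precisely when $E=\Phi(\rho)$. The function $\Phi$ diverges at both ends and has a single minimum $\Phi_c=\Phi(\rho_c)$ (Appendix C). For $E\ge\Phi_c$, let $\rho_E$ be the smallest root of $\Phi(\rho)=E$.

**Theorem 2.** *Assume (H).*

*(a) If $E<\Phi_c$, then $\psi_0(s)\to0$ for every $x_{\rm in}$.*

*(b) If $E\ge\Phi_c$ and $x_{\rm in}^2>1/[\rho_E(1-\eta\rho_E^2)]$, then $\psi_0^2\to1/\rho_E$ and $\gamma\to\lambda(\rho_E)$.*

*(c) If moreover $E>\Phi_c$, then for every $\beta>0$ there is an $s_1$ with the following property. For each sufficiently small $\delta$ there is a $c>0$ such that the network satisfies $\big||x^1(s)|^2-1/\rho_E\big|<\beta$ for all $s_1\le s\le e^{cN}$.*

In the original variables, the storage capacity and the retrieval overlap are

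$$\alpha_c=\frac{2D\,\varepsilon^2}{\Phi_c^2}\,[1+o(1)],\qquad |m^1|^2=\frac{\delta}{b\rho_E}\,[1+o(1)]. \tag{12}$$

We prove (a) and (b) here and (c) in Appendix C.

### A. Persistence of retrieval below the storage capacity

Following the usual treatment of spherical models [14], put $\Gamma=\exp(2\int_0^s\gamma)$, $y=\sqrt\Gamma\,\psi$ and $V=\psi_0^2=y_0^2/\Gamma$. With $*$ denoting convolution in time,

$$\dot y=Ty+Vy_0e_0,\qquad \dot\Gamma=-2E\Gamma+4|y|^2+4\kappa L*\Gamma . \tag{13}$$

The entries of $T$ are nonnegative, so $y\ge x_{\rm in}K\ge0$ componentwise. For a given $\rho$ define

$$d_n=y_{n+1}-\rho y_n,\qquad S=(1-\eta\rho^2)\sum_n(\eta\rho)^ny_n,\qquad U=(1-\rho^2)\sum_n\rho^ny_n .$$

Substitution gives

$$\dot d=Td+(1-\rho V)\,y_0e_0, \tag{14a}$$

$$\dot S=\lambda S+(1-\eta\rho^2)(V-1/\rho)\,y_0, \tag{14b}$$

$$\dot y_0=\lambda y_0+(V-1/\rho)\,y_0+\eta d_0, \tag{14c}$$

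$$S-y_0=\sum_n(\eta\rho)^{n+1}d_n,\qquad U-S=\sum_n(1-\eta^{n+1})\rho^{n+1}d_n. \tag{14d}$$

Let $W=Sy_0$, and suppose that up to time $s$

$$V\ge1/\rho,\qquad \Gamma\le\rho W. \tag{15}$$

Since $d(0)\le0$, Eq. (14a) gives $d\le0$. Hence $y_n\le\rho^ny_0$ and $U\le S\le y_0$, so that

$$|y|^2\le\frac{y_0U}{1-\rho^2}\le\frac W{1-\rho^2}.$$

Equations (15) and (14d) also give

$$V-\frac1\rho\ge\frac{y_0-S}{\rho S}\ge-\frac{\eta d_0}{y_0}.$$

By Eqs. (14b) and (14c), both $S$ and $y_0$ then grow at a rate of at least $\lambda$. It follows that $L*\Gamma<\rho JW$, and we obtain

$$\dot W\ge2\lambda W,\qquad \dot\Gamma<-2E\Gamma+2\rho\,(\Phi+\lambda)W. \tag{16}$$

Now take $\rho=\rho_E$. The condition on $x_{\rm in}$ makes both inequalities (15) strict at $s=0$. At the first time one of them becomes an equality we must have $\Gamma=\rho W$, because $V=1/\rho$ implies $\Gamma=\rho y_0^2\ge\rho W$. Equation (16) then gives $\dot\Gamma<\rho\dot W$, which is impossible at a first contact. Therefore $V>1/\rho_E$ for all times.

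### B. Breakdown of retrieval above the storage capacity

We show that if $V_+=\limsup V$ is positive, then

$$V_+>1\quad\text{and}\quad\Phi(1/V_+)\le E. \tag{17}$$

Choose $\rho<1$ with $1/\rho>V_+$, so that $V\le1/\rho$ after some time $s_0$. The function $K$ is componentwise increasing, so Duhamel's formula gives $y(s_0)\le CK(s_0)$. Equation (14a) then gives $d(s)\ge-CK(s)$ for $s\ge s_0$.

This negative part is negligible. In terms of modified Bessel functions,

$$K_n(s)=\eta^{-n/2}(n+1)\,\frac{I_{n+1}(2\sqrt\eta\,s)}{\sqrt\eta\,s}.$$

Thus $K_j/K_n$ has a limit of at least 1 for every $j\ge n$, and so $K_n/\sqrt L\to0$. Because $\psi$ is bounded, $L\le C|y|^2\le C'\Gamma$. Hence $\sum_n\rho^nK_n/\sqrt\Gamma\to0$ as $s\to\infty$.

By Eq. (14d), $U\ge S$ and $S\ge y_0$ therefore hold up to errors small compared with $\sqrt\Gamma$. Also $\dot S\le\lambda S$, and the Schwarz inequality gives $|y|\ge U/\sqrt{1-\rho^2}$. Along times at which $V\to V_+$, we conclude that for each fixed $r$

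$$\liminf\frac{|y(s-r)|^2}{\Gamma(s)}\ge\frac{V_+e^{-2\lambda r}}{1-\rho^2}. \tag{18}$$

Solving the second of Eqs. (13) by iteration gives $\Gamma\ge H*|y|^2$. The kernel $H$ is nonnegative and satisfies

$$\int_0^\infty H(r)e^{-2\lambda r}dr=\frac2{\lambda+E-2\kappa J},$$

the integral being infinite if the denominator is not positive. Fatou's lemma and Eq. (18) yield

$$V_+\le\frac{1-\rho^2}2(\lambda+E-2\kappa J)=\frac1\rho+\frac{1-\rho^2}2\,[E-\Phi(\rho)].$$

If $V_+\le1$, letting $\rho\to1$ in the first form gives $V_+=0$, a contradiction. Otherwise letting $\rho\to1/V_+$ gives Eq. (17). This proves (a).

In case (b), Eq. (17) and Sec. IV A give $V\to1/\rho_E$. Since $y_0$ grows at a rate of at least $\lambda>\|T\|$, Eq. (14a) gives $|d|/y_0\to0$. Finally $\dot\psi_0\to0$, because $\psi_0$ converges and $\ddot\psi_0$ is bounded. Equation (9a) then gives $\gamma\to\lambda(\rho_E)$, which proves (b).

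### C. Comparison with the SCSNA and a discrete frequency distribution

The integral $J$ can be made explicit. We have $(p-T)^{-1}e_0=(G^{n+1})_{n\ge0}$, where $G^{-1}+\eta G=p$ and $|G|<1$. Parseval's identity gives

$$J=\int\frac{d\nu}{2\pi}\frac{|G|^2}{1-|G|^2},\qquad p=\lambda+i\nu .$$

Setting $|G|=\rho\sin\vartheta$ and integrating by parts,

$$J=\frac{2\rho}\pi\int_0^{\pi/2}\frac{\cos^2\vartheta\,(1-\eta\rho^2\sin^2\vartheta)\sqrt{1-\eta^2\rho^4\sin^2\vartheta}}{(1+\eta\rho^2\sin^2\vartheta)(1-\rho^2\sin^2\vartheta)^2}\,d\vartheta . \tag{19}$$

The integrand decreases with $\eta$. For $\eta=1$ we have $L(s)=K_0(2s)$, and for $\eta=0$ the integral is elementary. These two cases give

$$\frac\rho2\le J\le\frac{\rho}{2\sqrt{1-\rho^2}} . \tag{20}$$

In the YS theory an oscillator feels the signal $m$ plus a static Gaussian field of variance $\Sigma=\alpha q/(1-u)^2$. Their transfer function has the expansion $f=\chi h-\chi^2|h|^2h/(4D-2i\omega)+\cdots$. To leading order their equations for $m$, $u$ and $q$ become

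$$\varepsilon=b(m^2+2\Sigma),\qquad 1-u=bm^2,\qquad q=(m^2+\Sigma)/2D .$$

With $\rho=\delta/bm^2$ these reduce to

$$E=\Phi_{\rm YS}(\rho)=\frac{1+\rho^2}{\rho(1-\rho^2)},\qquad \min\Phi_{\rm YS}^2=\frac{11+5\sqrt5}2\approx11.09 . \tag{21}$$

The exact function differs from this by $2\kappa J-\eta\rho$. The first term comes from the fluctuating cross-talk, and the second from the reaction $\eta\psi_1$ in Eq. (9a).

*For identical oscillators the two terms cancel, and $\alpha_c\simeq2\varepsilon^2/(11+5\sqrt5)$. With distributed frequencies they do not cancel in general.* By Eq. (20), YS overestimate the capacity whenever $\kappa>\eta$.

Consider their distribution, with weight $a$ at $\omega=0$ and weights $(1-a)/2$ at $\pm\omega_1$. Let $1/3\le a<1$ and $k=\omega_1^2/D^2>0$. At onset,

$$2D=a+\frac{1-a}{1+k},\qquad 2D\eta=a+\frac{(1-a)(1-k)}{(1+k)^2},\qquad 2D\eta\kappa=a+\frac{4(1-a)(1-2k)}{(1+k)^2(4+k)} .$$

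Hence $\eta>0$, and

$$4D^2\eta\,(\kappa-\eta)=\frac{(1-a)k\,[3a(1+k)^3+(1-a)(3-10k-k^2)]}{(1+k)^4(4+k)}>0 . \tag{22}$$

Positivity follows from $1-a\le2a$ and $3k^3+7k^2-11k+9>0$.

To verify (H), note that $\hat R(p)=1$ is a cubic equation. Its two nonzero roots sum to $1/2-3D<0$, and their product is positive because $v>0$. Both therefore have negative real parts.

Thus YS overestimate the capacity throughout this family. For $a=1/3$ and $k=3$ we have $\eta=1/2$ and $\kappa=6/7$. The bounds (20) then give $3.50\le\Phi_c\le3.56$, so the true capacity is between $0.87$ and $0.91$ of the YS value.

For a Lorentzian distribution, $\eta=2D$ and $\kappa=2\eta/(1+\eta)>\eta$, so the error has the same sign. For a uniform distribution with weak noise, $\kappa/\eta\simeq16D/3$ is small, and Eq. (20) shows that YS underestimate the capacity.

## V. Summary and discussions

We have derived the order parameter equations (9) from the microscopic dynamics and found the sharp storage capacity (12). Retrieval of an extensive number of phase patterns is thereby proved to survive both a frequency distribution and white noise.

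The results are asymptotic in $\varepsilon$, require $D>0$, and concern cues of the form (6). They do not cover strong coupling or the window that YS found at $D=0$. They do show that the YS equations are not exact in general. The discrepancy is moderate in our example, which is consistent with the agreement between theory and simulation reported by YS. For identical oscillators, Eq. (12) proves the near-onset limit of Cook's replica-symmetric prediction [5].

Aonishi and Okada [10] argued that for an even $g$ the static reaction term is present but has no visible effect. Here the retarded reaction and the fluctuating cross-talk both enter the capacity at leading order.

For the Hopfield model, Newman [15] and Feng, Shcherbina and Tirozzi [16] proved lower bounds on the capacity. Bovier and Gayrard [17] obtained estimates with the expected power law near the critical temperature. These works use an energy function and do not determine the constant. We know of no earlier sharp result for the present network.

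Equation (7) extends the single-pattern amplitude expansion of Crawford [13]. It resembles the asymmetric spherical model of Crisanti and Sompolinsky [18], where integrals like $J$ occur, and the spherical Hopfield model with a quartic term [19]. Volterra equations similar to Eq. (13) are known for spherical and spiked Langevin dynamics [14,20]. Dynamical mean-field theories have also been developed for oscillators with Gaussian random couplings [21], including a solvable spherical version [22]. The new steps here are the reduction of the actual phase dynamics to Eq. (7) at extensive load and the comparison argument that locates the threshold.

## Appendix A: Derivation of Eq. (7)

Write $[f]=N^{-1}\sum_if_i$ and $\|f\|^2=[|f|^2]$. Products of vectors are taken componentwise, and $\tilde O$ ignores powers of $\log(1/\delta)$. We work up to the first time at which $|x|$ reaches a fixed $M$.

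Each estimate involving the noise below fails with probability at most $e^{-cN}$, where $c=c(\delta)>0$. A union bound therefore makes these estimates valid on all time windows up to $e^{c'N}$.

It suffices to prove them on a grid of times and time lags whose mesh does not depend on $N$. This is because $z(t)$ and $e^{i\omega t}$ are equicontinuous in $\|\cdot\|$, by Eq. (1) and Hoeffding's inequality. Lags beyond $1/\delta$ carry negligible weight.

**1. Patterns.** The rows of $X$ are independent, isotropic and subgaussian. Bernstein's inequality and a net argument [23] give, for a bounded weight $w(\omega)$,

$$\|X^\dagger wX-\langle w\rangle\|\le C\delta\sup|w| . \tag{A1}$$

In particular $\|X\|\le2$. The same argument, with a union bound over subsets, shows that for $|u|\le1$ any $\alpha N$ sites contribute at most $C\alpha\log(1/\alpha)$ to $\|Xu\|^2$.

Let $\tilde u$ be $Xu$ with each entry projected onto the disc of radius $\Lambda=C'\sqrt{\log(1/\delta)}$. For large $C'$ at most $\alpha N$ entries are changed. Hence, uniformly in $|u|\le1$,

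$$\|Xu-\tilde u\|=\tilde O(\delta),\qquad [\,|Xu-\tilde u|\,]=\tilde O(\delta^2). \tag{A2}$$

Since $h=C\sqrt\delta\,Xu$ with $|u|\le1$, it has a clipped version $\tilde h=C\sqrt\delta\,\tilde u$. Its entries are $\tilde O(\delta^{1/2})$, and $[|h-\tilde h|]=\tilde O(\delta^{5/2})$.

**2. Fourier modes.** Let $p_k=k^2D-ik\omega$ and $\mathcal I_kf(t)=\int_0^te^{-p_k(t-t')}f(t')\,dt'$. Itô's formula gives

$$z=\zeta_1+z_L-\tfrac12\mathcal I_1(h^*z^2),\qquad z^k=\zeta_k+\tfrac k2\,\mathcal I_k(hz^{k-1}-h^*z^{k+1})\quad(k\ge2). \tag{A3}$$

Here $z_L(t)=\frac12\int_0^\infty e^{-p_1r}h(t-r)\,dr$, where we set $h=\xi^1m_0$ and $m=m_0e_1$ at negative times. The noise terms are

$$\zeta_k=e^{-p_kt}\big(z^k(0)-\mathbb Ez^k(0)\big)+ik\sqrt{2D}\int_0^te^{-p_k(t-t')}z^k\,dB .$$

Equation (A3) shows that $\|\zeta_k\|\le C$.

Let $\Pi$ be a product of at most four clipped vectors or their conjugates. Let $w$ be a bounded weight built from $\chi$ and $e^{i\omega r}$. For fixed $\Pi$, the average $[w\Pi\zeta_k]$ is subgaussian with variance $O(\Lambda^8/N)$. Averaging it over a time $t_w\ge1$ divides the variance by $t_w$.

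A net of mesh $\delta^2$ for the vectors $u$ has $e^{CP\log(1/\delta)}$ points, and clipping is a contraction. Therefore, for $k\le4$,

$$[w\Pi\zeta_k]=\tilde O(\delta),\qquad \frac1{t_w}\int_t^{t+t_w}[w\Pi\zeta_k]\,dt'=\tilde O(\delta t_w^{-1/2}). \tag{A4}$$

These bounds are *uniform in $\Pi$*, so the factors of $\Pi$ may depend on the trajectory.

We now use Eq. (A3) three times, replacing $h$ by $\tilde h$ at each step.

1. For $k=2,3,4$, we get $[w\Pi z^k]=\tilde O(\delta^{1/2})$.
2. Insert this in the equations for $z$ and $z^3$, with $\tilde h$ as one factor of $\Pi$. For products of at most three factors, $[w\Pi(z-\tilde z_L)]$ and $[w\Pi z^3]$ are then $\tilde O(\delta)$.
3. Insert these in the equation for $z^2$ and use Eq. (A2).

The result is that, for $|u|,|u'|\le1$,

$$[w(Xu)^*(Xu')^*z^2]=\big[w\,\tilde u^*\tilde u'^*\{\zeta_2+\mathcal I_2(\tilde h\tilde z_L)\}\big]+\tilde O(\delta^{3/2})=\tilde O(\delta). \tag{A5}$$

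In particular $|X^\dagger(wh^*z^2)|=\tilde O(\delta^{3/2})$. Equations (A2) and (A4) also give $|X^\dagger(w\zeta_1)|=\tilde O(\delta)$.

**3. Slowness of the overlaps.** Equations (A1) and (A3) now give

$$X^\dagger(wz)=\frac12\int_0^\infty\langle we^{-p_1r}\rangle\,m(t-r)\,dr+\tilde O(\delta). \tag{A6}$$

For $w=1$ this is a Volterra equation for $m-m_0e_1$, with forcing $\tilde O(\delta)$. Its resolvent has Laplace transform $\hat R+\hat R^2/(1-\hat R)$.

The function $\hat R$ is analytic for $\mathrm{Re}\,p>-D$. In any smaller half-plane it vanishes at infinity and is square integrable on vertical lines. By (H) we may shift the inversion contour past the simple pole at $0$, so the resolvent equals $1/2v+O(e^{-ct})$. Hence

$$|m(t)-m(t')|\le\tilde O(\delta)\,(1+|t-t'|). \tag{A7}$$

Taking $w=\chi$ in Eq. (A6) then gives $X^\dagger(\chi z)=vm+\tilde O(\delta)$.

**4. The cubic term.** Itô's formula gives the exact relation

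$$2\,dX^\dagger(\chi z)=\big\{(1+\varepsilon)X^\dagger\chi X-1\big\}m\,dt-X^\dagger(\chi h^*z^2)\,dt+2i\sqrt{2D}\,X^\dagger(\chi z\,dB). \tag{A8}$$

Average the nonlinear term over a window of length $t_w=\delta^{-1/3}$. By Eqs. (A4), (A5) and (A7), each of the following steps costs $\tilde O(\delta^{5/3})$:

- freezing $h^*$ at the start of the window;
- dropping $\zeta_2$;
- freezing $\tilde h$ inside $\mathcal I_2(\tilde h\tilde z_L)$.

The last expression becomes $\chi\tilde h^2/p_2$, apart from a negligible initial transient.

What remains is $[\chi^2p_2^{-1}\tilde u^*|\tilde h|^2\tilde h]$, an average over independent sites. By Hoeffding's inequality and the same net, it equals its expectation up to $\tilde O(\delta^{5/2})$, uniformly in $u$ and $m$. The clipping can be removed from the expectation because $(Xu)_i$ is subgaussian. The fourth moments of the patterns then give the vector with components $b(2|m|^2-|m^\mu|^2)m^\mu$.

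Over a time $O(1/\delta)$ the accumulated error is $\tilde O(\delta^{2/3})$. In the variables (5), Eq. (A8) is therefore Eq. (7), with error $\tilde O(\delta^{1/6})$ and

$$dZ=i\,v^{-1}\sqrt{2Db/\delta}\;X^\dagger(\chi z\,dB).$$

Equation (A1) with $w=|\chi|^2$ gives the covariance in Eq. (8). Equation (A6) gives $x(0)=x_{\rm in}e_1+o(1)$.

## Appendix B: Derivation of Eqs. (9)

**1. The matrix $A$.** By Eq. (A1), $\|A\|\le C$. We use the standard moment expansion for sample covariance matrices [24]. As $N\to\infty$, the mean normalized trace of a product of factors $A$ and $A^\dagger$ is a sum over noncrossing partitions of those factors. A block of size $k$ has weight $\alpha^{k-1}\delta^{-k}$ times the average of the corresponding product of $\chi$ and $\chi^*$.

Subtracting the identity removes the blocks with $k=1$, and blocks with $k\ge3$ are $O(\delta)$. A pair has weight $\eta$ if its two factors are alike and weight 1 otherwise. The total weight of the ways in which $A^j$ can leave $n$ factors open is $(T^je_0)_n$. Hence

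$$P^{-1}\,\mathbb E\,\mathrm{Tr}\,A^{\dagger l}A^j=(T^le_0,T^je_0)+o(1). \tag{B1}$$

The individual matrix elements concentrate. Replace $X$ by its Hilbert–Schmidt projection onto the convex set $\|X\|\le2$, which changes nothing with probability tending to one. Each element of $A^{\dagger l}A^j$ is then a $C(\delta)N^{-1/2}$-Lipschitz function of the pattern phases. By concentration on a product of circles [25], it deviates from its mean by more than $\tau$ with probability at most $2e^{-c(\delta)N\tau^2}$.

The off-diagonal means vanish by phase symmetry, and the diagonal means coincide by permutation symmetry. Thus all off-diagonal elements are $o(1)$, and all diagonal elements are given by Eq. (B1).

**2. The noise.** On a bounded window starting at $s_0$, let $Y(s)=Z(s)-Z(s_0)$. Every component of $A^jY$, and every product $(A^le_1,A^jY)$, is a martingale with quadratic variation $O(1/P)$. They are all $o(1)$ by the exponential martingale inequality. That inequality, with Itô's formula and Eq. (8), also gives

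$$(A^lY(s'),A^jY(s))=\kappa\,[\min(s,s')-s_0]\,(T^le_0,T^je_0)+o(1). \tag{B2}$$

The failure probabilities are again exponentially small in $N$.

**3. Closure.** Along the actual trajectory put $\gamma=2|x|^2-E$ and $V=|x^1|^2$. Let $\hat x$ solve

$$d\hat x=(A-\gamma)\hat x\,ds+Vx^1e_1\,ds+dZ,\qquad \hat x(0)=x_{\rm in}e_1 .$$

Apply Duhamel's formula, integrate the noise term by parts, and expand $e^{As}$ in powers. Steps 1 and 2 then apply uniformly in the bounded functions $\gamma$ and $Vx^1$. Up to $o(1)$ they give

$$\hat x^1=\psi_0,\qquad |\hat x|^2=|\psi|^2+\sigma^2,\qquad \max_{\mu\ge2}|\hat x^\mu|=0 .$$

Here $\psi$ and $\sigma^2$ are computed from Eqs. (9a) and (9b) with this $\gamma$ and with the source $Vx^1$.

The difference $x-\hat x$ is driven only by the error in Eq. (7) and by the vector $(|x^\mu|^2x^\mu)_{\mu\ge2}$. We have

$$|x^\mu|^3\le8|\hat x^\mu|^3+2|x^\mu|^2|x^\mu-\hat x^\mu| ,$$

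so the norm of that vector is at most

$$o(1)+2\max_{\mu\ge2}|x^\mu|^2\,|x-\hat x| . \tag{B3}$$

Gronwall's inequality gives $|x-\hat x|=o(1)$. Thus $x^1$ and $\gamma$ satisfy the integral form of Eqs. (9) up to $o(1)$, and a second application shows that they converge to its solution. If $M^2>\sup\mathcal N$, the bound $M$ is not reached. This proves Theorem 1.

## Appendix C: Lifetime of the retrieval state

**1. Shape of $\Phi$.** The Taylor coefficients of $L$ are nonnegative, so $J=\sum_jc_j\lambda^{-j-1}$ with $c_j\ge0$. Then

$$\rho^2\Phi'=-1+\rho^2\Big[\frac{2(1+\rho^2)}{(1-\rho^2)^2}-\eta\Big]+2\kappa\,\frac{\rho^2(1-\eta\rho^2)}{(1+\eta\rho^2)^2}\sum_j(j+1)c_j\lambda^{-j}.$$

This expression is increasing for $\rho^2\le1/3$ and positive for $\rho^2\ge1/3$. Hence $\Phi$ has a single minimum, with $\rho_c^2<1/3$. Consequently

$$\lambda(\rho_E)>(3+\eta)/\sqrt3>\lambda_0\equiv\sqrt{2(1+\eta)}\ge\|T\| .$$

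**2. Decay of the propagator.** Put $w=\mathrm{Re}\,\chi>0$. The largest eigenvalue of the sample covariance matrix $X^\dagger wX$ converges to the upper edge of its limiting spectrum. That edge is the infimum of $1/p+\langle w/(1-\alpha pw)\rangle$ over $0<p<1/(\alpha\sup w)$ [26].

Since $\langle w^2\rangle=(1+\eta)/4D$, the edge is at most $1+\delta\lambda_0+O(\delta^2)$. This bounds the Hermitian part of $A$, and so $\|e^{As}\|\le e^{(\lambda_0+o(1))s}$.

**3. The first exit.** Write $\rho=\rho_E$ and $\lambda=\lambda(\rho_E)$. We may take $\beta$ small. Along the network trajectory define

$$Q=\max\Big\{|V-1/\rho|,\ |\gamma-\lambda|,\ \max_{\mu\ge2}|x^\mu|\Big\}.$$

By Theorems 1 and 2(b), there is an $s_1$ such that $Q<\beta/2$ on any bounded interval starting at $s_1$, once $\delta$ is small.

Suppose (c) fails. Then there are realizations with $\delta\to0$ that satisfy all the preceding estimates and in which $Q$ reaches $\beta$ at a first time $s_*\le e^{cN}$. Necessarily $s_*-s_1\to\infty$. Shift $s_*$ to $0$.

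Before the exit, the propagator of $A-\gamma$ decays at a rate of at least $\lambda-\lambda_0-2\beta$. The feedback coefficient in Eq. (B3) is at most $2\beta^2$. Step 3 of Appendix B can therefore be started from $\hat x=0$ at a time $-s_2$. The resulting error is $Ce^{-c(s+s_2)}+o(1)$.

By Eqs. (7) and (B2), $x^1$ and $\gamma$ are asymptotically equicontinuous. Pass to a subsequence and let $s_2\to\infty$. Then $\max_{\mu\ge2}|x^\mu|\to0$, and we obtain a bounded solution of Eqs. (9) on $(-\infty,0]$. In this solution the integrals start at $-\infty$, and $\psi_0^3$ is replaced by $|\psi_0|^2\psi_0$.

The solution obeys $|V-1/\rho|\le\beta$ and $|\gamma-\lambda|\le\beta$, with equality in one of them at $s=0$. We show that in fact $V\equiv1/\rho$ and $\gamma\equiv\lambda$, which is a contradiction.

**4. The phase is constant.** We have $|y(s)|\le Ce^{(\lambda-\beta)s}$. Equation (14a) therefore gives

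$$d(s)=\int_{-\infty}^sK(s-s')(1-\rho V)\,y_0\,ds'. \tag{C1}$$

Rotate the phase so that $y_0(0)>0$, and let $f=\mathrm{Im}\,y_0$. Use the norm $\sup_{s\le0}e^{-(\lambda+\lambda_0)s/2}|f(s)|$, which is finite.

Integrate Eq. (14c) backward from $f(0)=0$ and insert Eq. (C1). This bounds the norm by $C\beta$ times itself. Hence $f\equiv0$, and $y$ is positive.

**5. The amplitude is constant.** The argument of Sec. IV B applies with $\sup V$ in place of $V_+$, now with $d\ge0$ exactly. It gives $V\le1/\rho$.

For the reverse inequality, call $\rho'\in[\rho,\rho_c]$ admissible if the inequalities (15), written with $\rho'$, hold on all of $(-\infty,0]$. The admissible set is closed.

It contains $\rho_c$ when $\beta$ is small. Indeed, Eq. (C1) gives $y_n/y_0=\rho^n+O(\beta)$. At $\beta=0$ the inequalities reduce to $\rho_c>\rho$ and $(\rho_c-\rho)[1-\eta\rho_c(\rho_c+\rho)]>0$, and both hold.

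If $\rho'>\rho$ is admissible, integrating Eq. (16) from $-\infty$ gives

$$\Gamma\le\frac{\Phi(\rho')+\lambda(\rho')}{E+\lambda(\rho')}\,\rho'W .$$

The prefactor is smaller than 1, and $W\le y_0^2$. Both inequalities (15) thus hold with a uniform margin, so slightly smaller values of $\rho'$ are admissible too.

Hence $\rho$ itself is admissible, and $V\equiv1/\rho$. Equations (C1) and (14c) then give $\gamma\equiv\lambda$. This proves Theorem 2(c).
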